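\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Heun operators and Aharonov--Bohm scattering by a flux ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the scattering problem for a charged particle and a thin circular solenoid with arbitrary magnetic flux. An exact solution was available only for half-integer flux. We show that the scattering matrix commutes with a confluent Heun operator on the sphere, and we express all the phase shifts and wave functions in terms of the eigenfunctions of this operator. We also diagonalize the scattering matrix of two parallel solenoids with arbitrary fluxes, by means of Whittaker--Hill functions.
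\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to solve exactly the Aharonov--Bohm scattering problem for a circular flux line. The second is to do the same for two parallel flux lines. The subject began with the work of Aharonov and Bohm \cite{AB}, who solved the problem of one straight solenoid by separating variables. The decisive experiment \cite{Ton} used instead a magnet closed into a ring, which has no ends from which the field could leak. For this geometry, separation of variables has given a solution only when the phase gained by a path through the ring is $-1$.

Our main result is a solution for every value of the phase. Let the ring have radius one and flux $2\pi\alpha$, with $0<\alpha<1$. The scattering matrix at energy $k^2$ is then diagonal in the eigenbasis of the operator
$$
-\Delta_{S^2}-\bigl(k\cos\theta+\alpha-\tfrac12\bigr)^2 ,
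$$
and each phase shift is given by a closed formula in the corresponding eigenfunction. For instance, if $\alpha\ne1/2$, an axially symmetric eigenfunction $s(\cos\theta)$ has the phase shift
\begin{equation}\label{intro}
\tan\delta=\tan(\pi\alpha)\,\frac{s(1)^2-s(-1)^2}{s(1)^2+s(-1)^2}.
\end{equation}
The solution is exact in the same sense as the classical solution of diffraction by a disc: everything is reduced to a linear Sturm--Liouville problem.

Here is the plan. Section 2 defines the Hamiltonians and their scattering matrices. Section 3 describes what was known about them. In Section 4 we introduce the conserved operator. Section 5 studies its eigenfunctions in the complex domain. In Section 6 we construct the wave functions of the ring and prove the main theorem. Section 7 derives the phase shifts, the cross section and the low energy expansion. Section 8 treats two solenoids. Section 9 sums up and lists some remaining questions.

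\section{What is the Hamiltonian of a flux ring?}

We treat the dimensions $d=3$ and $d=2$ together. Write $X=(x,z)$ with $x\in\mathbb R^{d-1}$, and put $r=|X|$, $\hat X=X/r$. The flux is carried by the set
$$
\Sigma=\{|x|=1,\ z=0\},
$$
which is a circle or a pair of points. Other sizes are obtained by rescaling $k$.

The vector potential can be gauged away in each half-space $\pm z>0$. What remains is a phase jump $\gamma(x)$ across $z=0$. For the ring with flux $2\pi\alpha$,
\begin{equation}
\gamma=e^{2\pi i\alpha}\quad(|x|<1),\qquad \gamma=1\quad(|x|>1).
\end{equation}
For fluxes $2\pi\alpha_1$ at $x=1$ and $2\pi\alpha_2$ at $x=-1$, we put $g_j=e^{2\pi i\alpha_j}$ and have
\begin{equation}
\gamma=1\quad(x>1),\qquad\gamma=g_1\quad(|x|<1),\qquad\gamma=g_1g_2\quad(x<-1).
\end{equation}
Only the fractional parts of the fluxes matter, so we take $\alpha,\alpha_1,\alpha_2\in(0,1)$.

The Hamiltonian $H$ is the self-adjoint operator defined by the form $\int_{z\neq0}|\nabla u|^2$. The form domain consists of the functions of class $H^1$ in both half-spaces that satisfy $u(x,+0)=\gamma(x)u(x,-0)$. Those which vanish near $\Sigma$ are dense in it: replace $u$ by $u\min(1,N/|u|)$ and use a logarithmic cutoff around $\Sigma$, which has codimension two. Thus $H$ is the usual (Friedrichs) Aharonov--Bohm Hamiltonian.

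Fix $k>0$. We call $u$ a \emph{state} if it has the following two properties.

\smallskip
(a) $(\Delta+k^2)u=0$ for $z\ne0$, and $u$, $\nabla u$ are square integrable on bounded subsets of both half-spaces.

(b) Across each point of $\{z=0\}\setminus\Sigma$, the function $u|_{z>0}$ continues analytically into $\gamma\,u|_{z<0}$.
\smallskip

By Green's formula and the density just mentioned, a state satisfies
\begin{equation}\label{weak}
\int_{z\neq 0}\bigl(\nabla u\cdot\nabla\bar v-k^2u\bar v\bigr)=0
\end{equation}
for every compactly supported $v$ in the form domain. It is therefore a generalized eigenfunction of $H$.

We say that $u$ has amplitudes $f_{\rm in}$, $f_{\rm out}$ if
\begin{equation}\label{far}
u=\Bigl(\frac{2\pi}{kr}\Bigr)^{\frac{d-1}2}
\Bigl(e^{i(kr-\frac{(d-1)\pi}4)}f_{\rm out}(\hat X)
+e^{-i(kr-\frac{(d-1)\pi}4)}f_{\rm in}(-\hat X)+O(r^{-1})\Bigr)
\end{equation}
and the expansion may be differentiated in $r$. For $d=2$ the amplitudes are functions of the polar angle with $f(\varphi+2\pi)=g_1g_2f(\varphi)$. In \eqref{far} one then takes $|\varphi|<\pi$ and reads $-\hat X$ as $\varphi+\pi$.

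Apply \eqref{weak} to two such states, each tested against a radial cutoff of the other. The result is that the scalar product of the outgoing amplitudes equals that of the incoming ones. Hence $f_{\rm in}\mapsto f_{\rm out}$ is a well defined isometry. This is the \emph{scattering matrix} $\cS(k)$, and it is determined by its values on an orthonormal basis. For $d=2$, returning to the Coulomb gauge multiplies its eigenvalues by $e^{-i\pi(\alpha_1+\alpha_2)}$.

\section{Background and earlier results}

Scattering by toroidal magnets has mostly been studied by approximate or qualitative methods. We refer to the book of Afanasiev \cite{Af}, to the analysis of the scattering matrix by Roux \cite{Roux}, and to the high velocity estimates of Ballesteros and Weder \cite{BW}. The spectral theory of the infinitely thin ring was considered by Iwatsuka, Mine and Shimada \cite{IMS}.

The closest result to ours is due to Mine \cite{Mine2}, who found the wave functions and the scattering amplitude of the thin ring for $\alpha=1/2$. At that flux the wave function lives on a double cover branched along the ring, and oblate spheroidal coordinates are coordinates on this cover. We know of no exact solution at positive energy for any other nontrivial flux.

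More is known for two solenoids. Gu and Qian \cite{GQ} proposed a solution in Mathieu functions for equal fluxes. Mine \cite{Mine1} showed that their eigenfunctions match across the coordinate slit only for integer or half-integer $\alpha_j$. The half-integer case is solved in \cite{MT,Mine2}. \v S\v tov\'\i\v cek \cite{St} obtained a multiple scattering series. Bogomolny, Mashkevich and Ouvry \cite{BMO} treated opposite fluxes numerically, and analytically for small flux or small separation. For general fluxes Bogomolny \cite{Bog} reduced the amplitude to a chain of differential equations, the first of which is a nonlinear Painlev\'e equation. Theorem \ref{two} gives the eigenvectors and eigenvalues of the scattering matrix, as well as the wave functions, from a single linear equation.

Two of our tools have a history. Plane wave integrals over complex contours go back to Sommerfeld and Weyl, and ordinary differential equations were brought into diffraction by a strip by Latta \cite{Lat} and Williams \cite{Wil}. The diagonalization of an integral operator through a commuting differential operator is the method of Slepian and Pollak \cite{SP}. Perline \cite{Per} built such commuting operators as bilinear expressions in a pair of operators. Gr\"unbaum, Vinet and Zhedanov \cite{GVZ} extended his construction under the name of algebraic Heun operators.

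\section{The conserved Heun operator}

Let us start in the plane. Put $P=-i\nabla$ and $M=xP_z-zP_x$. The angular momenta about the two solenoids are
$$
M_1=M-P_z,\qquad M_2=M+P_z .
$$
Both commute with the Laplacian. Neither preserves the states, because each worsens the singularity at the other solenoid.

To see the difficulty, use polar coordinates $(r_1,\varphi_1)$ about the first solenoid. There are two families of local solutions,
$$
J_\nu(kr_1)e^{i\nu\varphi_1}\quad\text{and}\quad J_{-\nu}(kr_1)e^{i\nu\varphi_1},\qquad\nu\in\alpha_1+\mathbb Z .
$$
On each family $M_1$ is diagonal and $M_2$ is tridiagonal. Condition (a) selects the first family for $\nu\ge\alpha_1$ and the second for $\nu\le\alpha_1-1$. A tridiagonal operator respects this selection if its entries between $\alpha_1-1$ and $\alpha_1$ vanish.

The bilinear Ansatz of \cite{Per} and \cite[Section 5]{GVZ} produces such a vanishing in two bases at once. Put $\beta_j=\alpha_j-\frac12$ and
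\begin{equation}\label{T2}
T=\tfrac12\{M_1-\beta_1,\,M_2-\beta_2\}=(M-\sigma)^2-(P_z+\beta)^2,
\end{equation}
where the braces denote the anticommutator and
\begin{equation}\label{sb}
\sigma=\tfrac12(\beta_1+\beta_2),\qquad\beta=\tfrac12(\beta_1-\beta_2).
\end{equation}
The entries of $T$ between $\nu-1$ and $\nu$ contain the factor $2\nu-1-2\beta_1$, which vanishes at $\nu=\alpha_1$. The same happens at the second solenoid.

A meridian plane cuts the ring in two opposite fluxes, for which $\sigma=0$. For the ring we therefore put
\begin{equation}\label{T3}
T=(X\times P)^2-(P_z+\beta)^2,\qquad\beta=\alpha-\tfrac12 .
\end{equation}
These local considerations only explain the choice of $T$. The proofs below do not depend on them.

Until the end of Section 7 we deal with the ring. Note that $|\beta|<1/2$. On plane waves $e^{ik\omega\cdot X}$, $\omega\in S^2$, the action of \eqref{T3} in $X$ coincides with the action in $\omega$ of
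\begin{equation}\label{cT}
\cT=-\Delta_{S^2}-(k\omega_3+\beta)^2 .
\end{equation}
This operator has an orthonormal basis of eigenfunctions
\begin{equation}\label{Y}
Y(\omega)=(\omega_1\pm i\omega_2)^m s(\omega_3),\qquad m=0,1,2,\dots,\qquad \cT Y=\lambda Y,
\end{equation}
with $s$ real. The function $s$ solves the confluent Heun equation
\begin{equation}\label{heun}
(ps')'+(1-t^2)^m\bigl(\lambda-m(m+1)+(kt+\beta)^2\bigr)s=0,\qquad p=(1-t^2)^{m+1},
\end{equation}
also known as the generalized spheroidal equation.

The exponents of \eqref{heun} at $t=\pm1$ are $0$ and $-m$, with a logarithm if $m=0$. Since $Y$ is bounded, $s$ is the holomorphic solution at both points, and $s(\pm1)\ne0$. There are no other finite singularities, so $s$ is an entire function.

\section{The angular functions in the complex domain}

Fix one eigenfunction \eqref{Y}. We shall use the classical theorem on irregular singular points of rank one \cite[Chapter 7, Theorems 2.1 and 2.2]{Olv}. Suppose that a second order equation has formal solutions with leading terms $e^{\pm ct}t^{\mu_\pm}$ at infinity, where $c\neq0$. Then each of them is the asymptotic form of a unique solution, uniformly in any closed sector of half-opening less than $3\pi/2$ about the ray on which it decays fastest. That solution is called \emph{recessive} on the ray.

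For \eqref{heun} the leading terms are $e^{\pm kt}t^{\pm\beta-m-1}$.

\begin{lem}\label{split}
There are solutions $R$ and $L$ of \eqref{heun}, holomorphic in $\mathbb C\setminus(-\infty,1]$ and $\mathbb C\setminus[-1,\infty)$ respectively, and nonzero real numbers $a_R,a_L$, such that
\begin{equation}\label{RL}
\begin{aligned}
R(t)&\sim a_R\,e^{-kt}t^{-\beta-m-1},&&|\arg t|\le\pi,\\
L(t)&\sim a_L\,e^{kt}(-t)^{\beta-m-1},&&|\arg(-t)|\le\pi,
\end{aligned}
\end{equation}
and
\begin{equation}\label{dec}
s=e^{\pm i\pi\beta}(R+L)\qquad\text{for }\pm\Im t>0 .
\end{equation}
In particular,
\begin{equation}\label{growth}
|s(t)|\le C(1+|t|)^{|\beta|-m-1}e^{k|\Re t|},\qquad t\in\mathbb C.
\end{equation}
\end{lem}

\begin{proof}
Let $R_0,L_0$ be the recessive solutions satisfying \eqref{RL} with coefficients $1$. By uniqueness they take conjugate values at conjugate points. They are independent, so $s=AR_0+BL_0$ in the upper half-plane. Since $s$ is real, $s=\bar AR_0+\bar BL_0$ in the lower half-plane.

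If $B=0$, the entire function $e^{kt}s(t)$ tends to zero at infinity, which contradicts Liouville's theorem. Likewise $A\ne0$. Along the upper side of the real axis we have
$$
\lim_{t\to-\infty}e^{kt}|t|^{\beta+m+1}s(t)=(-1)^{m+1}e^{-i\pi\beta}A,
$$
$$
\lim_{t\to+\infty}e^{-kt}t^{-\beta+m+1}s(t)=(-1)^{m+1}e^{-i\pi\beta}B.
$$
Both limits are real. Take $a_R=e^{-i\pi\beta}A$, $a_L=e^{-i\pi\beta}B$, $R=a_RR_0$ and $L=a_LL_0$.
\end{proof}

The phases in \eqref{dec} will produce the Aharonov--Bohm phase. The phase shift will come from the meromorphic function
\begin{equation}
h(t)=\frac1{(1-t^2)^{m+1}s(t)^2}.
\end{equation}
It decays exponentially as $t\to\pm\infty$. Its residues at the zeros of $s$ vanish, because $(ps')'=0$ there. Its residues at $\pm1$ are real. We put
\begin{equation}\label{I}
c_\pm=\operatorname*{Res}_{t=\pm1}h,\qquad I=\int_{-\infty}^{\infty}h(t)\,dt ,
\end{equation}
where the path goes \emph{above} $-1$, \emph{below} $+1$, and on either side of the real zeros of $s$.

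\begin{lem}\label{conn}
There is a real constant $\kappa\ne0$ such that
\begin{equation}\label{jump}
L(t+i0)+R(t-i0)=\kappa I\,s(t),\qquad-1<t<1,
\end{equation}
and
\begin{equation}\label{ReIm}
\kappa\Re I=\cos\pi\beta,\qquad \pi\kappa(c_++c_-)=\sin\pi\beta,\qquad\Im I=\pi(c_+-c_-).
\end{equation}
In particular $\Re I\neq0$.
\end{lem}

\begin{proof}
The Wronskian $\kappa=p(s'R-sR')$ is a real constant. It is not zero, since $s$ grows and $R$ decays at $+\infty$. By \eqref{dec}, $(R/s)'=-\kappa h$ and $(L/s)'=\kappa h$. Therefore, in the respective cut planes,
$$
R(t)=\kappa s(t)\int_t^{+\infty}h,\qquad L(t)=\kappa s(t)\int_{-\infty}^th .
$$
This proves \eqref{jump}.

Let $I_+$ and $I_-$ be the integrals of $h$ from $-\infty$ to $+\infty$ passing above both points $\pm1$ and below both, respectively. Adding the last two formulas and using \eqref{dec}, we get $\kappa I_\pm=e^{\mp i\pi\beta}$. The residue theorem gives
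$$
I=I_++2\pi ic_+,\qquad I_-=I_++2\pi i(c_++c_-).
$$
The relations \eqref{ReIm} follow by taking real and imaginary parts.
\end{proof}

\section{Scattering by the ring}

Write $x=\rho(\cos\varphi,\sin\varphi)$. Integrating $(\omega_1\pm i\omega_2)^me^{ik\omega\cdot X}$ over the azimuth of $\omega$ at fixed $\omega_3=t$, we obtain
\begin{equation}\label{E}
E(t,X)=2\pi i^me^{\pm im\varphi}(1-t^2)^{m/2}J_m\bigl(k\rho\sqrt{1-t^2}\bigr)e^{ikzt}.
\end{equation}
This function is $(1-t^2)^m$ times an entire function of $t$. It solves the Helmholtz equation in $X$. Since $|J_m(y)|\le e^{|\Im y|}$ and $|\Im\sqrt{1-t^2}|\le|\Re t|$, we have
\begin{equation}\label{Eb}
|E(t,X)|\le C(1+|t|)^me^{k\rho|\Re t|-kz\Im t}.
\end{equation}
Define
\begin{equation}\label{uw}
u_0=\int_{-1}^1sE\,dt,\qquad
w=\begin{cases}\displaystyle\int_{i\infty}^1sE\,dt,&z>0,\\[3mm]
\displaystyle\int_{-1}^{-i\infty}sE\,dt,&z<0,\end{cases}
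\end{equation}
where the infinite parts of the paths follow the imaginary axis.

\begin{thm}\label{ring}
Let $0<\alpha<1$ and $k>0$. For every member $Y$ of the orthonormal basis \eqref{Y},
\begin{equation}\label{main}
\cS(k)Y=\tau Y,\qquad\tau=-\bar I/I ,
\end{equation}
where $I$ is the integral \eqref{I}. The function
\begin{equation}\label{state}
u=u_0+(\tau-1)w
\end{equation}
is a state with amplitudes $f_{\rm in}=Y$, $f_{\rm out}=\tau Y$, and it satisfies $Tu=\lambda u$.
\end{thm}

\begin{proof}
\emph{Step 1: $w$ is radiated by sources on the unit disc.}
Put $k\omega=(\xi,\zeta)$, so that $\xi\cdot\xi+\zeta^2=k^2$, and allow complex values. Splitting $s$ into even and odd parts, we can write
$$
Y(\omega)=A(\xi)+i\zeta B(\xi)
$$
with $A$ and $B$ entire on $\mathbb C^2$.

The real and imaginary parts of $\xi\cdot\xi+\zeta^2=k^2$ give
$$
|\Re\xi|^2+(\Re\zeta)^2=k^2+|\Im\xi|^2+(\Im\zeta)^2,\qquad
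|\Re\zeta\,\Im\zeta|\le|\Re\xi|\,|\Im\xi| .
$$
If $(\Re\zeta)^2>k^2+|\Im\xi|^2$, the first relation gives $|\Im\zeta|>|\Re\xi|$, and the second fails. Hence $|\Re\zeta|\le k+|\Im\xi|$. By \eqref{growth},
$$
|A(\xi)|+|B(\xi)|\le C(1+|\xi|)^me^{|\Im\xi|}.
$$
The Paley--Wiener--Schwartz theorem shows that $A$ and $B$ are the Fourier transforms of distributions $\Theta_0$ and $\Theta_1$ supported in $|x|\le1$. The distribution
$$
\Theta=\Theta_0(x)\delta(z)+\Theta_1(x)\delta'(z)
$$
then satisfies $\hat\Theta(k\omega)=Y(\omega)$.

Let $\Gamma=e^{ikr}/(4\pi r)$. By Weyl's formula its Fourier transform in $x$ is $ie^{i\zeta|z|}/(2\zeta)$, where now $\zeta=\sqrt{k^2-|\xi|^2}$ is positive or positive imaginary. Thus, for $\pm z>0$,
\begin{equation}\label{weyl}
\Gamma*\Theta=\frac i{8\pi^2}\int_{\mathbb R^2}\bigl(A(\xi)\pm i\zeta B(\xi)\bigr)e^{i\xi\cdot x+i\zeta|z|}\,\frac{d\xi}\zeta .
\end{equation}
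Pass to polar coordinates in $\xi$ and put $t=\pm\zeta/k$. This turns \eqref{weyl} into
$$
\Gamma*\Theta=\frac{ik}{8\pi^2}\,w .
$$
Hence $w$ is analytic outside the closed unit disc, and (b) holds for $\rho>1$. Moreover,
$$
w=\frac{2\pi}{ikr}\,e^{ikr}\,Y(\hat X)+O(r^{-2}).
$$
On the other hand $u_0=\int_{S^2}e^{ik\omega\cdot X}Y(\omega)\,d\omega$, and stationary phase gives
$$
u_0=\frac{2\pi}{ikr}\bigl(e^{ikr}Y(\hat X)-e^{-ikr}Y(-\hat X)\bigr)+O(r^{-2}).
$$
Both expansions may be differentiated in $r$. So \eqref{state} has the amplitudes $Y$ and $\tau Y$.

\smallskip
\emph{Step 2: the energy is locally finite.}
The part $|\xi|\le2k$ of \eqref{weyl} is bounded together with its gradient, because $1/\zeta$ is locally integrable. For real $|\xi|\ge2k$ the number $t$ is imaginary, and \eqref{growth} gives $|A\pm i\zeta B|\le C|\xi|^{|\beta|-1}$. By Plancherel's theorem, the squared $H^1$ norm of this second part in a half-space is at most
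$$
C\int_{|\xi|\ge2k}\int_0^\infty|\xi|^{2|\beta|-2}e^{-2|\zeta|z}\,dz\,d\xi
\le C'\int_{2k}^\infty y^{2|\beta|-2}\,dy .
$$
This is finite because $|\beta|<1/2$. Condition (a) is proved.

\smallskip
\emph{Step 3: the phase jump across the disc.}
Let $\rho<1$. By \eqref{RL} and \eqref{Eb} the function
$$
v=\int_{-\infty}^{-1}LE\,dt-\int_1^{\infty}RE\,dt
$$
is defined for all real $z$. The points $t=\pm1$ cause no difficulty: $E$ vanishes there to order $m$, so $RE$ and $LE$ have at most logarithmic singularities. The convergence is locally uniform in $X$. Thus $v$ solves the Helmholtz equation, and is analytic, in the whole cylinder $\rho<1$.

Substitute \eqref{dec} into \eqref{uw}. For $z>0$, the product $RE$ decays exponentially in the closed first quadrant and $LE$ in the closed second quadrant. For $z<0$ the same is true of the fourth and third quadrants. We may therefore turn the path to $+\infty$ in the term with $R$, and to $-\infty$ in the term with $L$. We get
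\begin{align*}
w|_{z>0}&=e^{i\pi\beta}\Bigl(v+\int_{-1}^1L(t+i0)E\,dt\Bigr),\\
w|_{z<0}&=e^{-i\pi\beta}\Bigl(-v+\int_{-1}^1R(t-i0)E\,dt\Bigr).
\end{align*}
Call the right-hand sides $w_+$ and $w_-$. Both are analytic in the whole cylinder. Since $e^{2\pi i\alpha}=-e^{2\pi i\beta}$, the function $v$ cancels from $w_+-e^{2\pi i\alpha}w_-$, and \eqref{jump} gives
$$
w_+-e^{2\pi i\alpha}w_-=e^{i\pi\beta}\kappa I\,u_0 .
$$
Put $u_\pm=u_0+(\tau-1)w_\pm$. We have $1-e^{2\pi i\alpha}=2e^{i\pi\beta}\cos\pi\beta$ and $(\tau-1)I=-2\Re I$. Consequently, by \eqref{ReIm},
$$
u_+-e^{2\pi i\alpha}u_-=2e^{i\pi\beta}\bigl(\cos\pi\beta-\kappa\Re I\bigr)u_0=0 .
$$
This is (b) for $\rho<1$. Thus $u$ is a state and \eqref{main} holds.

\smallskip
\emph{Step 4: the eigenvalue of $T$.}
Write $E=(1-t^2)^m\tilde E$. The relation between $T$ and $\cT$ on plane waves, together with \eqref{heun}, gives
$$
s\,(T-\lambda)E=\partial_t\bigl[p\,(s'\tilde E-s\,\partial_t\tilde E)\bigr],
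$$
first for $|t|<1$ and then for all complex $t$. The bracket vanishes at the ends of all the paths in \eqref{uw}. Hence $Tu=\lambda u$ for $z\ne0$.
\end{proof}

\section{Phase shifts and low energies}

Write $\tau=e^{2i\delta}$. Then \eqref{main} says that $\cot\delta=\Im I/\Re I$. When $\alpha\neq1/2$, the relations \eqref{ReIm} eliminate the integral altogether.

\begin{pr}\label{res}
If $\alpha\ne1/2$, then $c_++c_-\ne0$ and
\begin{equation}\label{cot}
\cot\delta=\cot(\pi\alpha)\,\frac{c_--c_+}{c_-+c_+}.
\end{equation}
For $m=0$ this is formula \eqref{intro}.
\end{pr}

\begin{proof}
By \eqref{ReIm}, $c_++c_-\neq0$ and $\Re I=\pi(c_++c_-)\cot\pi\beta$. Now use $\tan\pi\beta=-\cot\pi\alpha$. For $m=0$ we have $c_\pm=\mp1/(2s(\pm1)^2)$.
\end{proof}

For general $m$, the residue $c_\pm$ involves only the first $m+1$ Taylor coefficients of $s$ at $\pm1$. Equation \eqref{heun} gives these recursively from $s(\pm1)$. So each phase shift is an elementary function of $k$, $\alpha$, $\lambda$ and the ratio $s(1)/s(-1)$.

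The operator $H$ is a compactly supported (``black box'') perturbation of $-\Delta$. For such operators the kernel of $\cS(k)-1$ is $\frac{ik}{2\pi}f(\omega,\omega')$, where the smooth function $f$ is the scattering amplitude of the plane wave with direction $\omega'$; see \cite[Section 4.4]{DZ}. Theorem \ref{ring} therefore gives the amplitude and the total cross section:
\begin{equation}
f(\omega,\omega')=\frac{4\pi}k\sum_Ye^{i\delta_Y}\sin\delta_Y\;Y(\omega)\overline{Y(\omega')},
\end{equation}
\begin{equation}
\int_{S^2}|f(\omega,\omega')|^2d\omega=\frac{16\pi^2}{k^2}\sum_Y\sin^2\delta_Y\;|Y(\omega')|^2 .
\end{equation}
The first series is understood in $L^2(d\omega)$.

As an illustration we compute the effective range expansion.

\begin{pr}
Let $\alpha\ne1/2$, and let $\delta_0$ be the phase shift of the lowest eigenfunction of $\cT$. As $k\to0$,
\begin{equation}\label{low}
k\cot\delta_0=-\frac1a\Bigl(1-\frac{1-13\beta^2}9\,k^2+O(k^4)\Bigr),\qquad a=(1-2\alpha)\tan\pi\alpha .
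\end{equation}
\end{pr}

\begin{proof}
The lowest eigenfunction has $m=0$. It is positive, analytic in $k$, and constant at $k=0$. Its logarithmic derivative $\ell=s'/s$ satisfies
$$
\bigl((1-t^2)\ell\bigr)'+(1-t^2)\ell^2+\lambda+(kt+\beta)^2=0 .
$$
Solving order by order, with $\ell$ regular at $\pm1$, we find
$$
\ell=\beta k+\frac{1-\beta^2}3\,t\,k^2+\frac{\beta(1-\beta^2)}6(1-t^2)\,k^3+O(k^4).
$$
The integral $\Lambda=\int_{-1}^1\ell\,dt$ is odd in $k$, by the symmetry $(t,k)\mapsto(-t,-k)$. Hence
$$
\Lambda=2\beta k\Bigl(1+\frac{1-\beta^2}9k^2+O(k^4)\Bigr).
$$
Formula \eqref{intro} reads $\cot\delta_0=\cot(\pi\alpha)\coth\Lambda$, and \eqref{low} follows.
\end{proof}

As $\alpha\to1/2$ the scattering length $a$ tends to $2/\pi$, the capacity of the unit disc. This is as it should be, since at that flux the states even in $z$ vanish on the disc. The number $a$ itself belongs to the problem at $k=0$, which is conformally equivalent to that of a straight flux line and has been studied in field theory \cite{ACS}. We claim no novelty for its value.

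\section{The case of two solenoids}

We now take $d=2$, with $\sigma$ and $\beta$ as in \eqref{sb}. Put
$$
q=e^{2\pi i\sigma},\qquad\mu=|\sigma|+|\beta|=\max(|\beta_1|,|\beta_2|)<\tfrac12 .
$$
Note that
\begin{equation}\label{gs}
g_1=-qe^{2\pi i\beta},\qquad g_2=-qe^{-2\pi i\beta},\qquad g_1g_2=q^2 .
\end{equation}
The role of \eqref{E} is played by
$$
E(\theta,X)=e^{i\sigma\theta}e^{ik(x\cos\theta+z\sin\theta)},\qquad E(\theta+2\pi,X)=qE(\theta,X).
$$
The operator \eqref{T2} acts on it by $TE=-\partial_\theta^2E-(k\sin\theta+\beta)^2E$. We are led to the Whittaker--Hill problem
\begin{equation}\label{WH}
s''+\bigl(\lambda+(k\sin\theta+\beta)^2\bigr)s=0,\qquad s(\theta+2\pi)=qs(\theta).
\end{equation}
This problem is self-adjoint and its eigenfunctions are entire. The functions $F=e^{i\sigma\theta}s$ provide an orthonormal basis of the space of amplitudes.

Fix an eigenfunction $s$. For $j\in\mathbb Z$ introduce the points at infinity
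$$
v_j^+=\frac\pi2+j\pi+i\infty,\qquad v_j^-=\frac{3\pi}2+j\pi-i\infty,\qquad e_j^\pm=v_j^\pm-\frac\pi2 .
$$
Paths approach them along vertical lines. The residues of $s^{-2}$ vanish, so this function has a meromorphic primitive $\Phi$.

\begin{lem}\label{WHlem}
On every vertical strip of finite width,
\begin{equation}\label{Fb}
|F(\theta)|\le C\exp\bigl(k|\Im\cos\theta|+(\mu-\tfrac12)|\Im\theta|\bigr).
\end{equation}
The limits $\Phi(v_j^\pm)$ are finite. For each sign $\varepsilon$ there are solutions $A$ and $B$ of the differential equation in \eqref{WH}, recessive at $v_{-1}^\varepsilon$ and $v_0^\varepsilon$ respectively, such that
\begin{equation}\label{AB}
s(\theta)=A(\theta)+B(\theta),\qquad g_1s(\theta)=A(\theta)+qB(\theta+2\pi).
\end{equation}
The number $D^\varepsilon=\Phi(v_0^\varepsilon)-\Phi(v_{-2}^\varepsilon)$ is not zero, and
\begin{equation}\label{DB}
D^\varepsilon B=(1-g_1)\bigl(\Phi(v_0^\varepsilon)-\Phi\bigr)s .
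\end{equation}
\end{lem}

\begin{proof}
We drop the superscript $\varepsilon$. In the variable $e^{-i\varepsilon\theta}$ the equation has a singular point of rank one at infinity. The leading terms of the formal solutions are
$$
y_\pm(\theta)=\exp\bigl(\pm i(k\cos\theta-\beta\theta)+i\varepsilon\theta/2\bigr).
$$
The one that decays at $v_j$ is $y_-$ for even $j$ and $y_+$ for odd $j$. Let $R_j$ be the corresponding recessive solution. It keeps its asymptotic form for $|\Re(\theta-v_j)|\le\pi$. By uniqueness,
\begin{equation}\label{shift}
R_{j+2}(\theta+2\pi)=-e^{(-1)^j2\pi i\beta}R_j(\theta).
\end{equation}

Expand $s=a_jR_{j-1}+b_jR_j$. At $v_j$ the solutions $R_{j-1}$ and $R_{j+1}$ have the same growing asymptotic form. Comparing the expansions with indices $j$ and $j+1$ there, we get $a_j=b_{j+1}$. Thus
\begin{equation}\label{exp}
s=b_{j+1}R_{j-1}+b_jR_j .
\end{equation}
Used between $v_{j-1}$ and $v_j$, this formula proves \eqref{Fb}. The Floquet condition, \eqref{shift} and \eqref{gs} give
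$$
b_{j+2}=g_2b_j\quad(j\text{ even}),\qquad b_{j+2}=g_1b_j\quad(j\text{ odd}).
$$
Put $A=b_1R_{-1}$ and $B=b_0R_0$. The cases $j=0$ and $j=-1$ of \eqref{exp} are the two identities \eqref{AB}, since $qR_0(\theta+2\pi)=g_1R_{-2}(\theta)$.

If $b_0=0$, then \eqref{AB} gives $s=g_1s$. If $b_1=0$, the cases $j=0,1$ of \eqref{exp} give $s=g_2s$. Both are impossible, so no $b_j$ vanishes. Hence $s$ grows doubly exponentially at every $v_j$, and $\Phi(v_j)$ is finite.

The Wronskian of $B$ and $s$ is constant and $B/s\to0$ at $v_0$. Therefore $B=\kappa(\Phi(v_0)-\Phi)s$ for some constant $\kappa$. By \eqref{AB},
$$
(1-g_1)s(\theta)=B(\theta)-qB(\theta+2\pi).
$$
Divide by $s(\theta)$ and let $\theta\to v_{-2}$. We obtain $1-g_1=\kappa D$, which proves the last two assertions.
\end{proof}

We can now define
\begin{equation}\label{II}
I=\int_{\pi/2+i\infty}^{3\pi/2-i\infty}\frac{d\theta}{s(\theta)^2},\qquad
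I'=\int_{\pi/2+i\infty}^{-\pi/2-i\infty}\frac{d\theta}{s(\theta)^2},
\end{equation}
and, for real $\psi$,
\begin{equation}\label{upsi}
U_\psi=I'\int_{\psi+i\infty}^{\psi+\pi-i\infty}sE\,d\theta+I\int_{\psi+\pi-i\infty}^{\psi+2\pi+i\infty}sE\,d\theta .
\end{equation}

\begin{thm}\label{two}
Let $0<\alpha_1,\alpha_2<1$ and $k>0$. For every eigenfunction $s$ of \eqref{WH} we have $|I|=|I'|\ne0$ and
$$
\cS(k)F=\frac{I'}{I}\,F,\qquad F=e^{i\sigma\theta}s .
$$
The function $u$ equal to $U_0$ for $z>0$ and to $U_{-\pi}$ for $z<0$ is a state with amplitudes $f_{\rm in}=IF$, $f_{\rm out}=I'F$, and it satisfies $Tu=\lambda u$.
\end{thm}

\begin{proof}
\emph{Step 1: the exterior of the segment.}
For $\theta=\psi+i\eta$ we have $|\Im\cos\theta|=|\sin\psi\sinh\eta|$ and
\begin{equation}\label{mod}
\bigl|e^{ik(x\cos\theta+z\sin\theta)}\bigr|=e^{-k(z\cos\psi-x\sin\psi)\sinh\eta}.
\end{equation}
By \eqref{Fb}, the integrals \eqref{upsi} converge in the half-plane
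$$
\Pi_\psi=\{z\cos\psi-x\sin\psi>|\sin\psi|\}.
$$
There $U_\psi$ solves the Helmholtz equation, and two integrations by parts give $TU_\psi=\lambda U_\psi$.

Suppose that $|\psi-\psi'|<\pi$. A point of $\Pi_\psi\cap\Pi_{\psi'}$ lies in all the intermediate half-planes, since $n\mapsto X\cdot n-|n_1|$ is concave and homogeneous. By Cauchy's theorem, $U_\psi=U_{\psi'}$ at such a point. Also $U_{\psi+2\pi}=q^2U_\psi$.

It follows that $U_0$ continues into $U_{-\pi}$ through $\Pi_{-\pi/2}=\{x>1\}$. It continues into $U_\pi=g_1g_2U_{-\pi}$ through $\Pi_{\pi/2}=\{x<-1\}$. This is (b) for $|x|>1$.

For $r>1$ and polar angle $\varphi\in(-\pi,\pi)$ we have $u=U_{\varphi-\pi/2}$. The two paths can then be taken as the paths of steepest descent through the saddle points $\varphi$ and $\varphi+\pi$. This gives \eqref{far} with $f_{\rm out}=I'F$ and $f_{\rm in}=IF$.

\smallskip
\emph{Step 2: the energy is locally finite.}
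Bounded parts of the paths in $U_0$ and $U_{-\pi}$ contribute smooth functions. On the vertical tails put $\xi=k\cos\theta$, which is real. By \eqref{Fb} they become Fourier integrals in $x$ with densities
$$
O\bigl(|\xi|^{\mu-3/2}\bigr)\,e^{-|z|\sqrt{\xi^2-k^2}},\qquad|\xi|\ge2k.
$$
Their squared $H^1$ norms in the half-plane are at most $C\int_{2k}^\infty\xi^{2\mu-2}d\xi<\infty$. This is (a).

\smallskip
\emph{Step 3: the phase jump across the segment.}
Put
$$
Z_j^\pm=\int_0^{e_j^\pm}sE\,d\theta\quad\bigl((-1)^jz>0\bigr),\qquad Z=\int_0^{2\pi}sE\,d\theta .
$$
Then $Z_{j+2}^\pm=q^2Z_j^\pm+Z$, and
\begin{align*}
U_0&=I'(Z_0^--Z_0^+)+I(Z_2^+-Z_0^-),\\
U_{-\pi}&=I'(Z_{-1}^--Z_{-1}^+)+I(Z_1^+-Z_{-1}^-).
\end{align*}

Let $|x|<1$. Insert the first identity \eqref{AB} into $Z_0^\varepsilon$ and the second into $g_1Z_{-1}^\varepsilon$. A solution recessive at $v_j^\varepsilon$ is $O(e^{-k|\Im\cos\theta|})$ in the half-strip $|\Re(\theta-v_j^\varepsilon)|\le\pi/2$, $\varepsilon\Im\theta\ge0$. In view of \eqref{mod}, we may move the end of the path of each term by $\pi/2$, to the point where that term is recessive:
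\begin{align*}
Z_0^\varepsilon&=\int_0^{v_{-1}^\varepsilon}AE\,d\theta+\int_0^{v_0^\varepsilon}BE\,d\theta,\\
g_1Z_{-1}^\varepsilon&=\int_0^{v_{-1}^\varepsilon}AE\,d\theta+\int_{2\pi}^{v_0^\varepsilon}BE\,d\theta .
\end{align*}
In the last integral we have also shifted $\theta$ by $2\pi$.

These integrals converge locally uniformly in the whole strip $|x|<1$. So all the $Z_j^\pm$, and with them $U_0$ and $U_{-\pi}$, continue analytically to the strip. There
$$
N^\varepsilon:=Z_0^\varepsilon-g_1Z_{-1}^\varepsilon=\int_0^{2\pi}BE\,d\theta
$$
and
\begin{equation}\label{diff}
U_0-g_1U_{-\pi}=(q^2I-I')N^+-(I-I')N^-+(1-g_1)IZ .
\end{equation}
By \eqref{II} and the Floquet condition,
$$
I=\Phi(v_0^-)-\Phi(v_0^+),\quad I'=\Phi(v_{-2}^-)-\Phi(v_0^+),\quad q^2I=\Phi(v_{-2}^-)-\Phi(v_{-2}^+).
$$
Hence $q^2I-I'=D^+$ and $I-I'=D^-$. Now \eqref{DB} gives
$$
D^+N^+-D^-N^-=(1-g_1)\bigl(\Phi(v_0^+)-\Phi(v_0^-)\bigr)Z=-(1-g_1)IZ .
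$$
Thus \eqref{diff} vanishes, which is (b) for $|x|<1$.

We have shown that $u$ is a state. The isometry of Section 2 gives $|I|=|I'|$. These numbers are not zero, because $I-I'=D^-\neq0$.
\end{proof}

\section{Conclusions}

We have established the following.

(i) For every flux, the scattering matrix of a thin circular solenoid commutes with the confluent Heun operator \eqref{cT}. Its eigenvalues are given by \eqref{main}, and the wave functions by the single integrals \eqref{uw}.

(ii) Except at half-integer flux, which is the case solved earlier, the phase shifts reduce to the residue formula \eqref{cot}.

(iii) For two solenoids with arbitrary fluxes, the anticommutator \eqref{T2} of the shifted angular momenta is conserved in the scattering. The scattering matrix is diagonal in the Whittaker--Hill basis, with eigenvalues given by the ratio of the integrals \eqref{II}.

We have worked at real energy, for a spinless particle and the Friedrichs extension. It would be interesting to continue the integral $I$ to complex $k$ and to obtain from it the distribution of the resonances of the ring. Whether the Pauli and Dirac operators of a flux ring admit a similar solution is left open.

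\end{document}
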